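\documentclass[12pt]{amsart}

\newcommand{\rr}{\mathbb R}
\newcommand{\omo}{\Omega_0}
\newcommand{\omt}{\Omega_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title[Stability and instability of circular patches]{Stability and instability in $L^1$ of circular vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar ideal flow is considered near a circular vortex patch. For patches of equal strength, the $L^1$ estimate of Sideris and Vega is improved to one that gives the exact threshold for stability. For vorticity of both signs, stability is shown to be false: arbitrarily small perturbations, uniformly bounded and supported in a fixed disk, can send the patch to infinity. The shape of the patch is nevertheless stable for exponentially long times, with no condition on the sign or on the size of the support.
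\end{abstract}

\maketitle

Every initial vorticity in $L^1(\rr^2)\cap L^\infty(\rr^2)$ generates a unique global solution $\omega(t)$ of the incompressible Euler equations \cite{yudo}, and this solution is carried along by an area preserving flow $\Phi_t$. Thus the indicator function $I_{\omo}$ of a bounded open set evolves into $I_{\omt}$, where $\omt=\Phi_t(\omo)$, and a disk stays where it is. By scaling, we take the disk to be $B=B_1(0)$. Suppose that $\omo\subset B_R(0)$, $R\ge2$, and that $\delta=\|I_{\omo}-I_B\|_{L^1}$ is small. The theorem of Sideris and Vega \cite{sv} bounds $\|I_{\omt}-I_B\|_{L^1}$ by $R\sqrt{4\pi\delta}$. Theorem \ref{stable} lowers this to
\[
C\big(\sqrt{\delta\log R}+\delta R\big)
\]
and shows that the second term cannot be improved. The exact condition for stability is therefore $\delta R\to0$, rather than $\delta R^2\to0$. Theorem \ref{main}, the principal result, decides whether stability survives when the vorticity may change sign. It does not. Two arbitrarily small patches of strengths $+1$ and $-1$, placed at a fixed distance, can drive the large patch to infinity. On the other hand, Theorem \ref{shape} shows that stability up to translation holds for times of order $e^{c/\delta}$, whatever the sign of the perturbation and however large its support.

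The $L^1$ theory goes back to Wan and Pulvirenti \cite{pw} and Tang \cite{tang}. Choi and Lim \cite{cl} extended the result of \cite{sv} to all nonnegative perturbations which are small in $L^p$ and have small second moment. Brownfield \cite{brown} used the sharp rearrangement inequalities of Frank and Lieb \cite{fl}, see also \cite{yy,cjy}, to bound the fourth power of the $L^1$ distance by the energy deficit, when the mass and the center are those of $B$ and the angular momentum is bounded. Lemma \ref{center} refines his argument, and for patches it replaces the fourth power by the square. When the fluid is confined to a disk, no sign condition is needed \cite{mp}. The problem of removing it in the plane was raised in \cite{cl}, and it is recorded as unresolved by Abe, Choi, Jeong, and Qin \cite{acjq}, who removed the corresponding condition for the Lamb dipole.

Our counterexample follows one of the classical self-similar motions of three point vortices, see \cite{aref}. Euler flows near such motions were constructed by Zbarsky \cite{zb} and by D\'avila, del Pino, Musso, and Parmeshwar \cite{ddmp}. In those works the circulations are fixed first, and the separation is then taken large compared with the cores. Here two of the circulations must tend to zero while the separation and the strengths stay fixed, so the small patches have to withstand a fixed strain for an unbounded number of revolutions. We achieve this by estimating time derivatives of well prepared solutions, in the spirit of Kreiss \cite{kreiss}, and by solving backward from large times, as in \cite{merle}. The description of the boundaries is standard, see \cite{bhm}, and our use of the implicit function theorem is modeled on \cite{hm}.

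Two questions are left open. We do not know whether the term $\sqrt{\delta\log R}$ is attained in the range where it dominates. Nor do we know whether stability up to translation holds for all time without the sign condition. In our example the large patch departs but remains nearly round.

For a bounded function $f$ of compact support, write
\[
M(f)=\int xf\,dx,\qquad E(f)=\iint\log\frac1{|x-y|}\,f(x)f(y)\,dx\,dy
\]
for the momentum and the energy, and identify a set with its indicator function. The flow conserves $M(\omega)$, $E(\omega)$, $\int\omega$, and $\int|x|^2\omega$. For a bounded open set $A$, put $\cD(A)=E(B)-E(A)$ and
\[
Q(A;x_0)=\int\limits_{A\triangle B_1(x_0)}\big||x-x_0|^2-1\big|\,dx=\int_A(|x-x_0|^2-1)\,dx+\frac\pi2 .
\]
Lemma 2 of \cite{sv} states that
\begin{equation}\label{svineq}
|A\triangle B_1(x_0)|^2\le4\pi\,Q(A;x_0).
\end{equation}
The letters $c$, $C$ denote positive absolute constants unless otherwise stated. The first lemma is a special case of Theorem 1.1 of Yan and Yao \cite{yy}.

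\begin{lemma}\label{riesz}
Let $G(x)=g(|x|)$ be locally integrable, with $g\in C^1(0,\infty)$, $g'<0$, and $\sup_{0<s<1}g'(s)/s<0$. There is $c_G>0$ such that, for every bounded measurable set $A$ with $|A|=\pi$,
\[
\iint\limits_{B\times B}G(x-y)\,dx\,dy-\iint\limits_{A\times A}G(x-y)\,dx\,dy\ge c_G\min_{x_0}|A\triangle B_1(x_0)|^2 .
\]
\end{lemma}

\begin{lemma}\label{center}
If $A$ is a bounded open set with $|A|=\pi$, then for every $\Lambda\ge2$,
\[
\|I_A-I_B\|_{L^1}\le C\Big(\sqrt{\cD(A)}+|M(A)|+\frac{\Lambda}{\log\Lambda}\,\cD(A)+\frac{Q(A;0)}{\Lambda}\Big).
\]
In particular, $\|I_A-I_B\|_{L^1}^2\le C(1+Q(A;0))\,\cD(A)$ when $M(A)=0$.
\end{lemma}

\begin{proof}
The left side is at most $2\pi$, so we may suppose that $\cD=\cD(A)$ is small. Lemma \ref{riesz} provides a point $x_0$ with $|A\triangle B_1(x_0)|\le C\sqrt\cD\le1$. Let $A'=A\cap B_N(x_0)$ and $A''=A\setminus A'$, where $N\ge3$. At a point $x\in A''$, the logarithmic potentials $\int\log\frac1{|x-y|}\,dy$ of $A$ and of $A'$ are both at most $\frac\pi2-(\pi-1)\log(|x-x_0|-1)$. The Riesz rearrangement inequality gives $E(A')\le E(B)+C|A''|$. Since $E(A)-E(A')$ is the integral over $A''$ of the sum of the two potentials,
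\[
\cD\ge\int_{A''}\big[2(\pi-1)\log(|x-x_0|-1)-C\big]\,dx\ge\int_{A''}\log|x-x_0|\,dx,
\]
if $N$ is a large absolute constant.

For $x\in A''$ we have
\[
|x-x_0|\le\frac{2\Lambda}{\log\Lambda}\log|x-x_0|+2|x_0|+\frac3\Lambda(|x|^2-1)_+ .
\]
Indeed, the first term suffices if $|x-x_0|\le2\Lambda$, and the second if $|x|\le|x_0|$. Otherwise $|x|\ge|x-x_0|/2>\Lambda$, and the third suffices. Therefore
\begin{align*}
|M(A)-\pi x_0|&\le N|A\triangle B_1(x_0)|+\int_{A''}|x-x_0|\,dx\\
&\le C\sqrt\cD+\frac{2\Lambda}{\log\Lambda}\,\cD+2|x_0|+\frac3\Lambda\,Q(A;0).
\end{align*}
As $2<\pi$, this bounds $|x_0|$, and $|A\triangle B|\le C\sqrt\cD+4|x_0|$. For the last assertion, take $\Lambda=2+\sqrt{Q(A;0)/\cD}$, or let $\Lambda\to\infty$ if $\cD=0$.
\end{proof}

\begin{theorem}\label{stable}
Let $R\ge2$. If $\omo\subset B_R(0)$ is open and $\|I_{\omo}-I_B\|_{L^1}=\delta$, then for all $t\ge0$,
\[
\|I_{\omt}-I_B\|_{L^1}\le C\big(\sqrt{\delta\log R}+\delta R\big).
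\]
Conversely, for every $R\ge2$ and $0<\delta\le1$ there is such a set $\omo$ with
\[
\sup_{t\ge0}\|I_{\omt}-I_B\|_{L^1}\ge c\min(1,\delta R).
\]
\end{theorem}

\begin{proof}
The upper bound is trivial if $\delta>1$. Otherwise choose $\lambda=1+O(\delta)$ with $|\lambda\omo|=\pi$. Then $\lambda\omt$ is a patch solution, $\lambda\omo\subset B_{2R}(0)$, and $|\lambda\omo\triangle B|\le C\delta$. Its conserved quantities satisfy $\cD\le C\delta\log R$, $|M|\le C\delta R$, and $Q\le C\delta R^2$. Apply Lemma \ref{center} with $\Lambda=R$.

For the converse, the time $t=0$ shows that the supremum is at least $\delta$, so we may suppose that $R$ is large. Let $\omo$ be the union of $B$ and the disk of area $\delta$ centered at $(R/2,0)$. (A similar set occurs in a static example of \cite{brown}.) Denote the images of these disks at time $t$ by $P$ and $P'$, and the centroid of $P$ by $z$. Consider times $t\le R^2$ up to which each set stays within $R/100$ of its initial center. On $B_{R/100}(0)$, the velocity $v$ induced by $P'$ satisfies
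\[
c\delta/R\le-v_2\le|v|\le C\delta/R,\qquad|\nabla v|\le C\delta/R^2 .
\]
The velocity induced by $P$ near $P'$ obeys the same upper bounds without the factor $\delta$. Self-interaction affects neither the centroid nor the moment of inertia, so
\begin{equation}\label{inertia}
\dot z=\frac1\pi\int_Pv\,dx,\qquad\frac d{dt}\int_P|x-z|^2dx=2\int_P(x-z)\cdot(v(x)-v(z))\,dx,
\end{equation}
and similarly for $P'$. Hence both centroids have speed at most $C/R$, and both moments of inertia remain bounded. The part of either set lying farther than $\ell/2$ from its centroid then has area at most $C/\ell^2$. A set of area $m$ induces a speed at most $C\sqrt m$, so the self-induced speed at distance $\ell$ from the centroid is at most $C/\ell$. For $t\le c_1R^2$, with $c_1$ small, it follows that a particle whose distance from its initial center lies between $R/200$ and $R/100$ has speed at most $C/R$. After decreasing $c_1$, we conclude that the confinement persists until $t=c_1R^2$. At that time $|z|\ge c\delta R$.

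The last integral in \eqref{inertia} vanishes if $P$ is replaced by $B_1(z)$, because $v$ is divergence free. So by \eqref{svineq}, the bounded quantity $Q=Q(P;z)$ satisfies
\[
|\dot Q|\le C\delta R^{-2}\big(Q+|P\triangle B_1(z)|\big)\le C\delta R^{-2}\sqrt Q .
\]
Since $Q(0)=0$, we get $|P\triangle B_1(z)|\le C\delta$. The supremum is thus at least $c\min(1,\delta R)-C\delta$, as well as at least $\delta$, which proves the claim.
\end{proof}

\begin{theorem}\label{shape}
Let $\omega(0)$ be bounded and compactly supported, of arbitrary sign, with $\|\omega(0)-I_B\|_{L^1}=\delta\le1$. Then for all $t\ge0$,
\[
\inf_{x_0}\|\omega(t)-I_{B_1(x_0)}\|_{L^1}^2\le C\delta\log(2+t),
\]
where $C$ depends only on an upper bound for $\|\omega(0)\|_{L^\infty}$.
\end{theorem}

\begin{proof}
Call the left side $y(t)$. Fix $t_1$, and set $L^2=2+t_1$,
\[
k(x)=\tfrac12\log(L^2+|x|^2),\qquad G_L(x)=k(x)-\log|x| .
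\]
Let $E_L$ be the energy formed with the kernel $G_L$, and let $u_f$ be the velocity induced by $f$. Since $E$ is conserved,
\[
\frac d{dt}E_L(\omega)=2T(\omega,\omega,\omega),\qquad T(f,g,h)=\int f\,u_g\cdot\nabla(k*h)\,dx .
\]
The Biot--Savart kernel is odd and $|\nabla^2k|\le CL^{-2}$, so
\[
|T(f,g,h)+T(g,f,h)|\le CL^{-2}\|f\|_{L^1}\|g\|_{L^1}\|h\|_{L^1}.
\]
Moreover, $T$ vanishes when two of its arguments equal $\beta=I_{B_1(x_0)}$. This follows from the divergence theorem, since $k*\beta$ is constant on circles about $x_0$ and $u_\beta$ is tangent to them. With $g=\omega-\beta$ we obtain
\[
T(\omega,\omega,\omega)=T(g,g,\omega)+T(g,\beta,g)+T(\beta,g,g),
\]
and hence $|\frac d{dt}E_L(\omega)|\le CL^{-2}y$.

Let $P_t=\Phi_t(B)$. Then $\|\omega(t)-I_{P_t}\|_{L^1}=\delta$, and so $|E_L(\omega(t))-E_L(P_t)|\le C\delta\log L$. Apply Lemma \ref{riesz} to $G_1$, and the Riesz inequality to the radially decreasing kernel $G_L-G_1$. The result is
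\[
y(t)\le C\big(\delta^2+E_L(B)-E_L(P_t)\big)\le C\delta\log L+CL^{-2}\int_0^ty .
\]
Gronwall's inequality on $[0,t_1]$ finishes the proof.
\end{proof}

We now prepare for the counterexample, identifying $\rr^2$ with $\mathbb C$. For functions on the circle, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d\theta)$, a prime is $\partial_\theta$, and $W^k$ is the Wiener algebra with norm $\sum(1+|n|)^k|\hat f(n)|$. Note that $W^1\subset H^1\subset W^0$. Given a real function $h$, small in $W^1$, let $S_h$ be the region enclosed by the curve
\[
w_h(\theta)=\sqrt{1+2h(\theta)}\,e^{i\theta},
\]
and let $\psi_h=\frac1{2\pi}\log|\cdot|*I_{S_h}$. In the coordinates $I=|w|^2/2$ and $\theta=\arg w$, the area element is $dI\,d\theta$. Define
\begin{gather*}
F(h)=(\psi_h\circ w_h)',\qquad b_h=(\partial_I\psi_h)\circ w_h,\\
\cK_h\xi(\theta)=\frac1{2\pi}\int\log|w_h(\theta)-w_h(\varphi)|\,\xi(\varphi)\,d\varphi .
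\end{gather*}

\begin{lemma}\label{contour}
For each $k\ge0$, $F$ is a smooth map into $W^k$ on the set of $h\in W^{k+1}$ which are small in $W^1$. We have $F(0)=0$ and
\[
DF(h)\xi=(b_h\xi+\cK_h\xi)',\qquad(b_0+\cK_0)e^{in\theta}=\tfrac12\big(1-\tfrac1{|n|}\big)e^{in\theta}\quad(n\ne0).
\]
Moreover, $\|D^2F(h)(\xi,\eta)\|\le C\|\xi\|_{H^1}\|\eta\|_{H^1}$, and the derivative of $b_h+\cK_h$ in the direction $\xi$ has norm at most $C\|\xi\|_{H^1}$ as an operator on $L^2$.
\end{lemma}

\begin{proof}
Put $[f](\theta,\varphi)=(f(\theta)-f(\varphi))/(e^{i\theta}-e^{i\varphi})$. Expanding $[e^{in\theta}]$ as a sum of $|n|$ exponentials shows that $f\mapsto[f]$ is bounded from $W^{k+1}$ to the algebra $W^k$ of the two-dimensional torus. Note that $[w_0]=1$. By Green's formula, the conjugate of the velocity $\nabla^\perp\psi_h$ at $w$ is $\frac1{4\pi}\oint_{\partial S_h}\frac{\bar w-\bar\zeta}{w-\zeta}\,d\zeta$. So the velocity $v$ on the boundary is given by
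\begin{equation}\label{vel}
\bar v(\theta)=-\frac{e^{-i\theta}}{4\pi}\int\frac{\overline{[w_h]}}{[w_h]}(\theta,\varphi)\,e^{-i\varphi}w_h'(\varphi)\,d\varphi,
\end{equation}
and $F(h)=-\im(\bar vw_h')$, $b_h=-\im(\bar vw_h)/|w_h|^2$. Smoothness follows from the holomorphic functional calculus in these algebras, in which the spectrum of a function is its range. In the formula for $DF$, the first term comes from moving the point $w_h$ and the second from varying the set $S_h$. Also $b_0=\frac12$, and $\cK_0$ is the multiplier $-\frac1{2|n|}$.

Hardy's inequality gives $\sup_\theta\|[f](\theta,\cdot)\|\le C\|f\|_{H^1}$. When \eqref{vel} is differentiated once or twice in $h$, each term of the integrand is a bounded function times at most two factors of the form $[f]$ or $f'$, or their conjugates. Here $f$ is a first or second variation of $w_h$, which is controlled in $H^1$. By the Cauchy--Schwarz inequality,
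\[
\|Dv\,\xi\|_{L^\infty}\le C\|\xi\|_{H^1},\qquad\|D^2v(\xi,\eta)\|_{L^\infty}\le C\|\xi\|_{H^1}\|\eta\|_{H^1}.
\]
This yields the bounds for $F$ and $b_h$. The derivative of $\cK_h$ has the kernel $\frac1{2\pi}\re([Dw_h\,\xi]/[w_h])$, whose Hilbert--Schmidt norm is at most $C\|\xi\|_{H^1}$.
\end{proof}

Consider a solution $\omega=\sum_{j=0}^2\sigma_jI_{A_j}$ with $|A_j|=\pi\rho_j^2$, where
\[
(\sigma_0,\sigma_1,\sigma_2)=(1,1,-1),\qquad(\rho_0^2,\rho_1^2,\rho_2^2)=\Big(1,\eps,\frac\eps{1+\eps}\Big).
\]
The numbers $\gamma_j=\sigma_j\rho_j^2/2$ satisfy $\sum_{j<k}\gamma_j\gamma_k=0$. Let $z_j$ be the centroid of $A_j$, and write
\[
z_j-z_0=re^{i\alpha}p_j,\quad(p_0,p_1,p_2)=(0,1,p),\quad A_j=z_j+\rho_je^{i\alpha}S_{h_j},\quad\kappa=\dot\alpha .
\]
We shall have $r$ large and $p$ near $-i$. This triangle contracts, and time will be reversed at the end. The conditions on the area and the centroid read
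\begin{equation}\label{constraint}
\int h_j\,d\theta=0,\qquad\int(1+2h_j)^{3/2}e^{i\theta}\,d\theta=0 .
\end{equation}
The rate of contraction and the strains felt by the three patches are measured by
\[
\nu=\eps r^{-2},\qquad a_0=\eps r^{-2},\qquad a_1=a_2=r^{-2}.
\]
Observe that $\rho_j^2a_j\le\nu$ for each $j$.

The patches act on one another through the moments
\[
m_{j,n}=\frac1\pi\int_{S_{h_j}}w^n=\frac1{\pi(n+2)}\int(1+2h_j)^{1+n/2}e^{in\theta}d\theta .
\]
Set $\mu_{j,n}=(\rho_j/r)^nm_{j,n}$, so that $\mu_{j,0}=1$ and $\mu_{j,1}=0$. Let $\mu$ be the array of the remaining $\mu_{j,n}$, with norm $|\mu|=\sum_j\sum_{n\ge2}4^n|\mu_{j,n}|$. If $u$ is the velocity induced at $z_j+\rho_je^{i\alpha}w$ by the other two patches, then expansion of the Cauchy kernel gives $re^{i\alpha}\bar u=\sum_{l\ge0}c_{j,l}(\rho_jw/r)^l$, with
\[
c_{j,l}=-i(-1)^l\sum_{k\ne j}\gamma_k\sum_{n\ge0}\binom{n+l}{l}\frac{\mu_{k,n}}{(p_j-p_k)^{n+l+1}} .
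\]
These coefficients are affine in $\mu$. They are holomorphic in $p$ for $|p+i|<\frac12$, where $|p_j-p_k|>\frac12$. Thus on the set $|p+i|\le\frac1{10}$, $|\mu|\le1$,
\begin{equation}\label{coeff}
|\partial_{p,\mu}^kc_{j,l}|\le C4^lr^2a_j,\qquad k=0,1,2 .
\end{equation}
Averaging $u$ over $A_j$, we find $re^{i\alpha}\dot{\bar z}_j=\sum_lc_{j,l}\mu_{j,l}$, and therefore
\begin{align}
\frac{\dot r}r+i\kappa&=\frac1{r^2}\Big[i(\gamma_0+\gamma_1)+i\gamma_2\Big(\frac1{\bar p}+\frac1{1-\bar p}\Big)+e_1(p,\mu)\Big],\label{oder}\\
\dot p&=\frac1{r^2}\Big[\frac{ip}2\big(|p|^{-2}-1\big)+\eps e_0(p)+e_2(p,\mu)\Big].\label{odep}
\end{align}
The functions $e_0,e_1,e_2$ are bounded in $C^2$ on the same set, uniformly in $\eps$, and $e_1$, $e_2$ vanish at $\mu=0$.

In the variable $w$, the $j$th patch moves with the velocity $\sigma_j\nabla^\perp\psi_{h_j}+\overline{U_j(w)-d_j}-i\kappa w$, where
\[
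U_j(w)=\frac1{r^2}\sum_{l\ge1}c_{j,l}\Big(\frac{\rho_j}r\Big)^{l-1}w^l,\qquad d_j=\frac1{r^2}\sum_{l\ge2}c_{j,l}\Big(\frac{\rho_j}r\Big)^{l-1}m_{j,l}.
\]
With the notation $N(V,h)=\im(V(w_h)w_h')$, the equation of its boundary is
\begin{equation}\label{eq1}
\dot h_j+\sigma_jF(h_j)=\kappa h_j'+N(U_j-d_j,h_j).
\end{equation}

The next two lemmas concern a solution with $h_j\in C^3([0,T];W^1)$, whose initial values satisfy
\begin{equation}\label{init}
|p|^2=1-\eps,\qquad|1-p|^2=2,\qquad\im p<0,\qquad\dot h_j=0,
\end{equation}
and for which, on $[0,T]$,
\begin{equation}\label{boot}
\begin{gathered}
r\ge R,\qquad|p+i|\le\tfrac1{100},\\
\|h_j\|_{W^1}\le Ka_j,\qquad\|\dot h_j\|_{H^1}+\|\ddot h_j\|\le Ka_j\nu .
\end{gathered}
\end{equation}
Here $K$ is a large absolute constant, $R\ge K^2$ is then taken sufficiently large, and $\eps$ is any sufficiently small positive number. The constants $C$ do not depend on $K$, $R$, $\eps$, or $T$.

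\begin{lemma}\label{triangle}
Under \eqref{init} and \eqref{boot}, we have $|p+i|\le\frac1{200}$ and
\begin{equation}\label{rate}
\eps/4\le-\frac d{dt}r^2\le\eps .
\end{equation}
Furthermore, for $k=0,1,2$,
\begin{equation}\label{slow}
\begin{gathered}
|\partial_t^k\kappa|\le Cr^{-2}\nu^k,\qquad\sup_{|w|\le3}|\partial_t^kU_j|\le Ca_j\nu^k,\\
|d_j|\le a_j,\qquad|\dot d_j|,\ |\ddot d_j|\le\rho_ja_j\nu .
\end{gathered}
\end{equation}
The hypothesis on $\ddot h_j$ is needed only for the second derivatives.
\end{lemma}

\begin{proof}
For $n\ge2$, \eqref{boot} implies
\begin{equation}\label{mom}
|m_{j,n}|\le C2^nKa_j,\qquad|\dot m_{j,n}|,\ |\ddot m_{j,n}|\le C2^nKa_j\nu .
\end{equation}
Hence $|\mu|\le CK\nu r^{-2}\le\nu$. The real part of \eqref{oder} becomes
\[
\frac d{dt}r^2=\frac\eps{1+\eps}\,(\im p)\big(|p|^{-2}-|1-p|^{-2}\big)+O(\nu),
\]
which gives \eqref{rate}. In particular, $\nu$ increases, $|\dot r|\le\nu r$, and $|\dot\mu|\le\nu^2$.

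Let $s=|1-p|^2$ and $\gamma=\sum\gamma_j$. The quantity
\[
J=\sum_{j<k}\gamma_j\gamma_k|z_j-z_k|^2=\frac{\eps r^2}{4(1+\eps)}\big(1+\eps-|p|^2-\eps s\big)
\]
vanishes at $t=0$ and equals $\gamma\sum\gamma_j|z_j|^2-|\sum\gamma_jz_j|^2$. Since $\int_{S_{h_j}}|w|^2=\frac\pi2+\|h_j\|^2$, the conservation of momentum and angular momentum shows that $J+\frac\gamma{2\pi}\sum\sigma_j\rho_j^4\|h_j\|^2$ is constant. Thus $|J|\le CK^2\nu^2$ and $|\dot J|\le CK^2\nu^3$, whence
\begin{equation}\label{modp}
|p|^2=1+\eps(1-s)+\chi,\qquad|\chi|\le\nu,\qquad|\dot\chi|\le\nu^2 .
\end{equation}

Next we use the energy. We have $E(S_h)=E(B)+O(\|h\|_{L^\infty}^2)$, because $S_h\triangle B$ lies in an annulus of width $C\|h\|_{L^\infty}$, the potential of $B$ is Lipschitz and vanishes on $\partial B$, and $\log|e^{i\theta}-e^{i\varphi}|$ is integrable. So each $E(A_j)$ is constant up to $O(K^2\nu^2)$. By expansion of the logarithm, the mean of $\log|x-y|$ over $A_j\times A_k$ is $\log|z_j-z_k|+O(|\mu|)$, for $j\ne k$. It follows that
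\[
\sum_{j<k}\gamma_j\gamma_k\log|z_j-z_k|^2=-\frac\eps{4(1+\eps)}\big(\log|p|^2+\eps\log s\big)
\]
differs from its initial value by $O(\eps\nu)$. By \eqref{modp}, the function $1-s+\log s$ then differs from its value at $s=2$ by $O(\eps+R^{-2})$. Its derivative is close to $-\frac12$ in the range allowed by \eqref{boot}, so $|s-2|\le C(\eps+R^{-2})$. Together with \eqref{modp}, this gives $|p+i|\le\frac1{200}$.

By \eqref{modp}, the bracket in \eqref{odep} is $O(\eps)$, so $|\dot p|\le C\nu$. Using \eqref{modp} again, we get $\frac d{dt}|p|^2=O(\eps\nu)$. The time derivative of that bracket is then $O(\eps\nu)$, so $|\ddot p|\le C\nu^2$. The real part of \eqref{oder} likewise gives $|\ddot r|\le C\nu^2r$, and then \eqref{mom} gives $|\ddot\mu|\le\nu^2$. The bounds for $\kappa$ and $U_j$ now follow from \eqref{oder}, \eqref{coeff}, and the chain rule. In the same way, \eqref{mom} bounds $d_j$ by $CKa_j^2\rho_j/r$, and its first two derivatives by $CKa_j^2\nu\rho_j/r$.
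\end{proof}

\begin{lemma}\label{shapes}
Under \eqref{init} and \eqref{boot},
\[
\|h_j\|_{W^1}\le Ca_j,\qquad\|\dot h_j\|_{H^1}+\|\ddot h_j\|\le C\sqrt K\,a_j\nu .
\]
\end{lemma}

\begin{proof}
We omit the index $j$. By \eqref{constraint}, the functions $h$, $\dot h$, $\ddot h$ have mean zero, and
\begin{equation}\label{orth}
\int w_h\dot h\,d\theta=0,\qquad\Big|\int w_h\ddot h\,d\theta\Big|\le C\|\dot h\|^2 .
\end{equation}
If $\Pi$ is the projection onto the modes $|n|\le1$, it follows that
\begin{equation}\label{low}
\begin{gathered}
\|\Pi h\|\le C\|h\|^2,\qquad\|\Pi\dot h\|\le C\|h\|\,\|\dot h\|,\\
\|\Pi\ddot h\|\le C\big(\|h\|\,\|\ddot h\|+\|\dot h\|^2\big).
\end{gathered}
\end{equation}
On the other modes, $DF(0)$ is a multiplier of modulus at least $|n|/4$. In $W^0$, the terms $F(h)-DF(0)h$, $\kappa h'$, and $N(U-d,h)$ are bounded by $C\|h\|_{W^1}^2$, $Cr^{-2}\|h\|_{W^1}$, and $Ca$. For the last of these, expand $U$ in its power series and use $\|w_h\|_{W^0}\le2$. Absorbing the small terms in \eqref{eq1}, we obtain
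\begin{equation}\label{ell1}
\|h\|_{W^1}\le C\big(\|\dot h\|_{H^1}+a\big).
\end{equation}

Let $Y$ be a stream function for the velocity $\overline{U-d}-i\kappa w$. Then \eqref{eq1} says that $\dot h=-((\sigma\psi_h+Y)\circ w_h)'$. Introduce the symmetric operator
\[
\cL=b_h+\sigma(\partial_IY)\circ w_h+\cK_h .
\]
By Lemma \ref{contour} and \eqref{slow}, both $\cL-b_0-\cK_0:L^2\to L^2$ and $\partial_\theta\cL-DF(0):H^1\to L^2$ have norm at most $CKr^{-2}$, and $\dot\cL:L^2\to L^2$ has norm at most $CKr^{-2}\nu$. Differentiation of \eqref{eq1} gives
\begin{equation}\label{eq2}
\ddot h+\sigma(\cL\dot h)'=\dot\kappa h'+N(\dot U-\dot d,h).
\end{equation}
The right side is $O(a\nu)$ in $L^2$. With \eqref{low} and \eqref{init}, we deduce that
\begin{equation}\label{ell2}
\|\dot h\|_{H^1}\le C\big(\|\ddot h\|+a\nu\big),\qquad\text{and}\qquad\|\ddot h\|\le Ca\nu\ \text{ at }t=0 .
\end{equation}

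A second differentiation gives
\[
\partial_t\ddot h+\sigma(\cL\ddot h)'=f-\tau,\qquad\tau=\im(\ddot d\,w_h'),
\]
in which
\begin{multline*}
f=-\sigma D^2F(h)(\dot h,\dot h)+2\dot\kappa\dot h'+\ddot\kappa h'+N(\ddot U,h)\\
+2D_hN(\dot U-\dot d,h)\dot h+D_h^2N(U-d,h)(\dot h,\dot h).
\end{multline*}
The first two derivatives of $N(V,h)$ in $h$ act from $H^1$ to $L^2$ with norm at most $C\sup_{|w|\le3}|V|$. So Lemmas \ref{contour} and \ref{triangle} yield
\[
\|f\|\le C\big(\|\dot h\|_{H^1}^2+r^{-2}\nu\|\dot h\|_{H^1}+r^{-2}\nu^2\|h\|_{H^1}+a\nu^2\big)\le Ca\nu^2 .
\]

The bound \eqref{slow} is too weak to treat $\tau$ in the same way, but $\tau$ is an infinitesimal translation of the patch, and this produces a cancellation. Let $e$ be the complex conjugate of $\ddot d$, and let $\beta=\im(e/w_h)$. Direct computation and the divergence theorem give, respectively,
\[
\tau\,\frac{w_h}{|w_h|^2}=e-\beta w_h',\qquad\cK_h\tau=-e\cdot\nabla\psi_h(w_h).
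\]
Consequently, with all gradients evaluated at $w_h$,
\[
\sigma\cL\tau=(e-\beta w_h')\cdot\nabla(\sigma\psi_h+Y)-\sigma e\cdot\nabla\psi_h=e\cdot\nabla Y+\beta\dot h .
\]
By \eqref{coeff}, $\nabla Y$ is a real affine function of $w$ with coefficients $O(r^{-2})$, plus a remainder $O(a\rho/r)$. The affine part is controlled by \eqref{orth}. Since $|e|\le\rho a\nu$ and $\rho^2a\le\nu$,
\[
|\langle\cL\tau,\ddot h\rangle|\le C\rho a\nu\Big(r^{-2}\|\dot h\|^2+\frac{a\rho}r\|\ddot h\|+\|\dot h\|\,\|\ddot h\|\Big)\le Ca^2\nu^3 .
\]

Now set $\cE=\langle\cL\ddot h,\ddot h\rangle$. Because $\langle\cL\ddot h,(\cL\ddot h)'\rangle=0$,
\[
|\dot\cE|=\big|\langle\dot\cL\ddot h,\ddot h\rangle+2\langle\cL\ddot h,f\rangle-2\langle\cL\tau,\ddot h\rangle\big|\le CKa^2\nu^3 .
\]
The quantity $a^2\nu^2$ is a constant multiple of $r^{-8}$, so \eqref{rate} gives $a^2\nu^3\le\frac d{dt}(a^2\nu^2)$. Integrating, and using \eqref{ell2} at $t=0$, we find $|\cE|\le CKa^2\nu^2$. Finally, $b_0+\cK_0\ge\frac14$ on the modes $|n|\ge2$, so that by \eqref{low},
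\[
\|\ddot h\|^2\le C\big(|\cE|+\|\dot h\|^4\big)\le CKa^2\nu^2 .
\]
The remaining estimates follow from \eqref{ell2} and \eqref{ell1}.
\end{proof}

\begin{theorem}\label{main}
There are absolute constants $R$ and $C$ with the following property. For every sufficiently small $\eps>0$, there is a solution
\[
\omega(t)=I_{A_0(t)}+I_{A_1(t)}-I_{A_2(t)},\qquad t\ge0,
\]
with disjoint bounded open sets $A_j(t)$, such that
\[
\operatorname{supp}\omega(0)\subset B_{2R}(0),\qquad\|\omega(0)-I_B\|_{L^1}\le C\eps,
\]
and such that the support of $\omega(t)$ leaves every bounded set as $t\to\infty$. In particular,
\[
\|\omega(t)-I_B\|_{L^1}\ge2\pi\quad\text{for all large }t .
\]
More precisely, $\|\omega(t)-I_{B_1(z(t))}\|_{L^1}\le C\eps$ for all $t\ge0$, where
\[
\eps\sqrt{R^2+\eps t/4}\le|z(t)|\le2\eps\sqrt{R^2+\eps t}.
\]
\end{theorem}

\begin{proof}
Fix $K$ so that the constants $C$ and $C\sqrt K$ of Lemma \ref{shapes} are at most $K/2$. Then fix $R$, and then $\eps$. Let $p$ be as in \eqref{init}, and let $r=r_*$ be very large. We first choose the initial shapes. On triples of real functions $h_j\in W^{10}$ of mean zero, consider the equations
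\[
(1-\Pi)\big[\sigma_jF(h_j)-\kappa h_j'-N(U_j-d_j,h_j)\big]=0,\qquad m_{j,1}=0,
\]
with $\kappa$ defined by \eqref{oder}. The left sides, with values in $(1-\Pi)W^9\times\mathbb C$, depend smoothly on $(h_0,h_1,h_2,1/r)$ near zero, and $\kappa$, $U_j$, $d_j$ vanish when $1/r=0$. By Lemma \ref{contour}, the derivative at zero,
\[
\xi_j\mapsto\Big(\sigma_jDF(0)\xi_j,\ \frac1\pi\int\xi_je^{i\theta}d\theta\Big),
\]
is an isomorphism. The implicit function theorem provides solutions $h_j$ which tend to zero as $r_*\to\infty$. We take these as initial data, placed so that $\sum\gamma_jz_j=0$.

The $C^{9,1/2}$ regularity of the boundaries persists, locally uniformly in time \cite{chemin}. As long as the $h_j$ remain small in $W^1$, they are therefore continuous in time with values in $W^8$. By \eqref{eq1} and Lemma \ref{contour}, they are then $C^3$ in time with values in $W^5$. At $t=0$ we have $\dot h_j=\Pi\dot h_j$, and \eqref{low} forces $\dot h_j=0$. Thus \eqref{init} holds. At the same instant, \eqref{coeff} and \eqref{oder} give $|\kappa|\le Cr^{-2}$ and $\sup_{|w|\le3}|U_j|+|d_j|\le Ca_j$. Apart from the smallness of $h_j$, this is all that was used for \eqref{ell1}, so $\|h_j\|_{W^1}\le Ca_j$. The first derivative bounds in \eqref{slow}, together with \eqref{eq2}, then give $\|\ddot h_j\|\le Ca_j\nu$. Hence \eqref{boot} holds strictly at $t=0$. By Lemmas \ref{triangle} and \ref{shapes} and continuity, it continues to hold until the time $T$ at which $r=R$. By \eqref{rate}, $T$ is finite and $T\ge(r_*^2-R^2)/\eps$.

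The function $\omega(T-t,\bar x)$ is again a solution of the Euler equations. For this solution, when $0\le t\le T$,
\begin{equation}\label{final}
\begin{gathered}
R^2+\eps t/4\le r^2\le R^2+\eps t,\qquad|p-i|\le\tfrac1{100},\\
\|h_j\|_{L^\infty}\le Ka_j,\qquad\eps r\le|z_0|\le2\eps r .
\end{gathered}
\end{equation}
The last bounds come from $\sum\gamma_jz_j=0$, which gives $|z_0|=r|\gamma_1+\gamma_2p|/\gamma$, a number close to $\sqrt2\,\eps r$.

Now let $r_*\to\infty$. On bounded time intervals, the functions $z_j$, $e^{i\alpha}$, and $h_j$ are uniformly bounded and uniformly Lipschitz in $(t,\theta)$. Along a subsequence they converge, locally uniformly for $t\ge0$. The vorticities then converge in $L^1$ and the velocities converge uniformly, both locally uniformly in time. The limit is a global Yudovich solution of the required form, and it satisfies \eqref{final} for all $t\ge0$. Every assertion follows from \eqref{final}, with $z=z_0$.
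\end{proof}

These perturbations are uniformly bounded and supported in a fixed disk. They therefore tend to zero in $L^p$, for every $p<\infty$, with any locally bounded weight. Thus the sign condition can be removed neither from the theorem of \cite{sv} nor from those of \cite{cl}.

\end{document}
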